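\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Q}{\mathcal Q}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Presentation by Flips for the Fundamental Groups\\ of Strata of Meromorphic Quadratic Differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A generic quadratic differential whose poles have order at least three dissects a marked surface into polygons, one for each zero. As the differential moves in its stratum, the dissection changes by \emph{flips}. King and Qiu showed that when all zeros are simple, the fundamental groupoid of the stratum is generated by flips, subject to square, pentagon and hexagon relations. For zeros of higher order, So has obtained presentations of this kind in genus zero.

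We settle the problem in every genus and for zeros of all orders. Five relations suffice, each involving only two arcs: a square, a pentagon, two hexagons and an octagon. The octagon occurs only in positive genus, and it cannot be omitted.

The proof is an induction that cuts flat surfaces along horizontal strips. We reach the differentials that have no such strip by rotating them. The obstruction to doing so consistently is a pointed convex cone, which causes trouble only when there are exactly two arcs.
\end{abstract}

\section{Introduction}

The moduli space of quadratic differentials is divided into \emph{strata} according to the orders of the zeros and poles. A basic problem is to determine their fundamental groups. When the poles have order at least three, a stratum comes with a combinatorial skeleton. Blowing up the poles gives a surface $S$ with marked points on its boundary, and the horizontal leaves of a generic differential determine a \emph{dissection} of $S$ into polygons. A zero of order $w$ gives a $(w+2)$-gon. Dissections are also called mixed-angulations.

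The simplest way for the dissection to change is a \emph{forward flip}. Given an arc $\alpha$ of a dissection $A$, slide each end of $\alpha$ along a side of an adjacent polygon to the next vertex, so that $\alpha$ turns anticlockwise. (If the same polygon lies on both sides of $\alpha$, do this in the universal cover.) Call the result $\mu_\alpha A$. The \emph{exchange graph} $E_n(S)$ has a vertex for every dissection with $n$ arcs, and a directed edge $(A,\alpha)$ from $A$ to $\mu_\alpha A$ for every $\alpha\in A$.

Let $\Q_n(S)$ be the union of the $n$-dimensional strata of differentials framed by $S$; precise definitions are in Section~\ref{sec:prelim}. There is a natural map $E_n(S)\to\Q_n(S)$. Our question is which closed walks in the exchange graph become contractible, and whether a fixed list of short relations accounts for all of them.

To state the answer, let the new arc in a flip inherit the name of the old one. A word in the arcs of $A$, read from left to right, then describes a directed walk starting at $A$. For distinct $\alpha,\beta\in A$, let $k_A(\alpha,\beta)$ be the number of ends of $\alpha$ that slide along $\beta$ when $\alpha$ is flipped. Up to exchanging $\alpha$ and $\beta$ there are five cases, and we assign a relation to each.
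\begin{equation}\label{eq:relations}
\begin{array}{cc|c|l}
k_A(\alpha,\beta)&k_A(\beta,\alpha)&\text{relation}&\\ \hline
0&0&\alpha\beta=\beta\alpha&\text{square}\\
1&0&\alpha\beta\alpha=\beta\alpha&\text{pentagon}\\
1&1&\alpha\beta\alpha=\beta\alpha\beta&\text{hexagon}\\
2&0&\alpha\alpha\beta=\beta\alpha\alpha&\text{dumbbell hexagon}\\
2&1&\alpha\alpha\beta\alpha=\beta\alpha\beta\beta&\text{octagon}
\end{array}
\end{equation}
We will see that the two sides of each relation end at the same dissection. The \emph{exchange complex} $X_n(S)$ is obtained from $E_n(S)$ by attaching a $2$-cell along this relation for every $A$ and every pair of its arcs. Call a map a \emph{$\pi_1$-equivalence} if it induces a bijection of path components and an isomorphism of fundamental groups at every base point.

\begin{theorem}[Presentation Theorem]\label{thm:main}
For every marked surface $S$ and every $n\ge0$, the map $E_n(S)\to\Q_n(S)$ extends to a $\pi_1$-equivalence $X_n(S)\to\Q_n(S)$.
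\end{theorem}

Let $\Gamma$ be the group of mapping classes of $S$ that fix every marked point. The quotient $\Q_n(S)/\Gamma$ is a union of ordinary strata, with the asymptotic directions at the poles labelled.

\begin{corollary}\label{cor:finite}
The finite $2$-complex $X_n(S)/\Gamma$ has the same components and fundamental groups as $\Q_n(S)/\Gamma$. In genus zero the first four relations suffice. In general they do not: the stratum $\Q(3,-3)$ of genus one has fundamental group $\langle a,b\mid ab^3=b^3a\rangle$, and its only relation is an octagon.
\end{corollary}

It is natural to attempt an induction on $n$. A differential with a horizontal strip can be cut along the strip, which lowers $n$ by one. This takes care of the open set $U$ of differentials that have at least one strip. The difficulty is that the complement of $U$ can have real codimension one, however large $n$ is. For example, a single horizontal saddle connection may separate the poles from a complicated subsurface of finite area.

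We avoid analysing this complement by using the flow that rotates all differentials. In each half-turn, an orbit leaves $U$ at most once. A crossing of the complement can therefore be traded for a half-turn together with a path in $U$. The following general result makes this precise. For a flow $R_t$, write $\tau=R_\pi$, and let $h_q$ be the path $t\mapsto R_tq$, $0\le t\le\pi$.

\begin{theorem}[Half-Turn Theorem]\label{thm:half}
Let $R_t$ be a flow on a manifold $M$, and let $U\subseteq M$ be open with $\tau U=U$. Suppose that for each $q\in M$ there is at most one $t\in[0,\pi)$ with $R_tq\notin U$. Let $G$ be the set of points whose whole orbit lies in $U$.
\begin{enumerate}
\item[(a)] If $G$ meets every component of $U$, then every path in $M$ with ends in $U$ is homotopic to a path in $U$.
\item[(b)] Let $L$ be a covering space of $U$. Suppose there is an isomorphism $\delta\colon L\to\tau^*L$ such that, for every $q\in G$, the map $\delta_q\colon L_q\to L_{\tau q}$ is transport along $h_q$. Then $L$ extends to a covering space of $M$.
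\end{enumerate}
\end{theorem}

To apply this theorem we need enough differentials that have strips in every direction. For a fixed dissection, those that fail to do so are described by a pointed convex cone in $\R^{n-1}$. If $n\ge3$, such a cone neither separates $\R^{n-1}$ nor contains a half-space. If $n=2$, it is a point or a ray. A point produces one of the first three relations, and a ray one of the last two.

In Section~\ref{sec:main} we derive the Presentation Theorem from the Half-Turn Theorem and three lemmas about strips. Section~\ref{sec:half} proves the Half-Turn Theorem, and Section~\ref{sec:strips} proves the lemmas.

\subsection{Background}

Interest in the fundamental groups of strata goes back to a conjecture of Kontsevich and Zorich~\cite{KZ} in the holomorphic case. Looijenga and Mondello~\cite{LM} computed most of the groups for abelian differentials in genus three, and Calderon and Salter~\cite{CS} determined their images in mapping class groups in genus at least five. Boissy~\cite{Bo} classified the components of strata of meromorphic abelian differentials.

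The connection with flips was developed by Bridgeland and Smith~\cite{BS}, who identified spaces of differentials with simple zeros with spaces of stability conditions. Barbieri, M\"oller, Qiu and So~\cite{BMQS} extended it to zeros of higher order, in the setting that we use here.

The classical flip graph of triangulations becomes simply connected once its squares and pentagons are filled in~\cite{Ha}. In a stratum, two successive forward flips of an arc do not cancel, so further relations are needed. For simple zeros, King and Qiu~\cite{KQ} proved that the square, the pentagon and the dumbbell hexagon suffice. Their proof uses a presentation of braid twist groups due to Qiu and Zhou~\cite{QZ}. Qiu~\cite{Qi} also treats double poles, again with simple zeros. So~\cite{So} took up the problem for zeros of higher order, using square, pentagon and hexagon relations in genus zero.

We claim no novelty for relations of those shapes. Our contributions are the octagon and the completeness of the list~\eqref{eq:relations}. The proof uses no previously known presentation.

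Two of our tools have precedents. The convex hulls in Section~\ref{sec:cone} bound the \emph{core} of a flat surface, studied by Haiden, Katzarkov and Kontsevich~\cite{HKK} and by Tahar~\cite{Ta}. The half-turn plays the part of the Garside element in Deligne's work on simplicial arrangements~\cite{De}.

\subsection{Preliminaries and Definitions}\label{sec:prelim}

A \emph{marked surface} $S$ is a compact oriented surface, possibly disconnected, with finitely many marked points on its boundary. We require that every component has boundary, that every boundary circle has a marked point, and that no component is a disc with fewer than three marked points. An \emph{arc} is an isotopy class of simple paths between marked points, neither contractible nor isotopic to a boundary segment. A \emph{dissection} is a set of non-crossing arcs that cuts $S$ into polygons. Cutting along any set $\sigma$ of non-crossing arcs gives a marked surface $S_\sigma$.

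Given a dissection $A$, list the ends of arcs at a marked point $m$ in the order in which each end, when its arc is flipped, slides along the next. This is the \emph{word at $m$}; it may be empty. Each arc occurs twice in total, and no letter is immediately repeated, since there are no monogons. The number $k_A(\alpha,\beta)$ counts the occurrences of $\alpha\beta$ as a consecutive pair. Four letters form at most three such pairs, so the cases in~\eqref{eq:relations} are exhaustive.

All our differentials are meromorphic, and all their poles have order at least three. A pole of order $d$ has $d-2$ asymptotic horizontal directions. A \emph{framing} of a differential is an isotopy class of orientation-preserving homeomorphisms from $S$ to the real blow-up at the poles, matching the marked points with these directions. We let $\Q_n(S)$ be the disjoint union of the strata of framed differentials with exactly $n+\chi(S)$ distinct zeros. It is a complex manifold of dimension $n$, possibly empty.

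The \emph{rotation flow} is $R_tq=e^{2it}q$, with the framing carried along continuously. It multiplies periods by $e^{it}$. The map $\tau=R_\pi$ changes only the framing.

A differential defines a flat metric, and a \emph{saddle connection} is a straight segment joining zeros with no zero in its interior. We use the following standard facts; see \cite{St}, \cite[\S\S3--5]{BS}, \cite[\S2]{HKK} and \cite{BMQS}.

\begin{enumerate}
\item[(F1)] A horizontal leaf that avoids the zeros and tends to a pole lies in a maximal zero-free \emph{strip} or \emph{half-plane}. There is one half-plane for each boundary segment of $S$. The middle leaves of the strips represent distinct non-crossing arcs. If there is no horizontal saddle connection, these arcs form a dissection with $n$ arcs, and the closures of the strips and half-planes cover the flat surface.

\item[(F2)] Let $C_A$ be the set of differentials with no horizontal saddle connection and with dissection $A$. The strip of $\alpha\in A$ is crossed by a unique saddle connection $s_\alpha$ that joins its two sides within the strip. Its period $z_\alpha$ is normalized to lie in the upper half-plane $\HH$. The \emph{chamber} $C_A$ is open, and the periods give a homeomorphism $C_A\cong\HH^A$.

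\item[(F3)] This parametrization extends to the set where one coordinate $z_\alpha$ is real and negative. Its image is the \emph{wall} $W_{A,\alpha}$. A differential $q$ on this wall has the strips $A\setminus\{\alpha\}$, and $s_\alpha$ is its only horizontal saddle connection. For small $t>0$ we have $R_tq\in C_{\mu_\alpha A}$, and the period $-e^{it}z_\alpha$ of the new arc has strictly the smallest argument.
\end{enumerate}

There are only countably many saddle connections, so every orbit of the flow meets a chamber. We say that $\alpha$ \emph{leads} at $q\in C_A$ if $z_\alpha$ has strictly the largest argument. The orbit of $q$ then leaves $C_A$ through $W_{A,\alpha}$.

Map the vertex $A$ to the point $q_A\in C_A$ with all periods equal to $i$. Map the edge $(A,\alpha)$ to a path that runs inside $C_A$, follows the flow across $W_{A,\alpha}$, and continues inside $C_{\mu_\alpha A}$. Chambers and walls are contractible, so any two such paths are homotopic through paths of the same kind. This defines $E_n(S)\to\Q_n(S)$, and we identify walks with their images. The map $\tau$ permutes the points $q_A$, the chambers and the walls, so it acts on $E_n(S)$.

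Paths are composed from left to right, and homotopies of paths fix the ends. A map is a $\pi_1$-equivalence exactly when pull-back is an equivalence between the categories of covering spaces. Since covering spaces can be glued, we have the following form of van Kampen's theorem (see~\cite{BR}).

\begin{enumerate}
\item[(vK)] Let $f\colon Y\to Y'$, where $Y$ is a CW complex covered by subcomplexes $Y_i$, and $Y'$ is a manifold covered by open sets $Y'_i\supseteq f(Y_i)$. If $\bigcap_{i\in I}Y_i\to\bigcap_{i\in I}Y'_i$ is a $\pi_1$-equivalence for every finite $I\neq\emptyset$, then so is $f$.
\end{enumerate}

\section{Proof of the Presentation Theorem}\label{sec:main}

Write $E$, $X$ and $\Q$ for $E_n(S)$, $X_n(S)$ and $\Q_n(S)$. Let $U_\alpha\subseteq\Q$ consist of the differentials that have a horizontal strip representing the arc $\alpha$. Put
\[
U_\sigma=\bigcap_{\alpha\in\sigma}U_\alpha,\qquad U=\bigcup_\alpha U_\alpha,
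\]
with $U_\emptyset=\Q$. As in Theorem~\ref{thm:half}, let $G$ be the set of points whose orbit stays in $U$. These are the differentials with a strip in every direction, and we call them \emph{good}.

We need three lemmas, whose proofs are deferred to Section~\ref{sec:strips}. The first drives the induction.

\begin{lemma}\label{lem:cut}
Let $\sigma$ be a set of at most $n$ non-crossing arcs. Then $U_\sigma$ is open, and there is a homotopy equivalence $U_\sigma\to\Q_{n-|\sigma|}(S_\sigma)$. For $A\supseteq\sigma$ and $\alpha\in A\setminus\sigma$, it takes $q_A$ to $q_{A\setminus\sigma}$, and it takes the edge $(A,\alpha)$ to the edge $(A\setminus\sigma,\alpha)$ up to homotopy.
\end{lemma}

The second locates the good differentials.

\begin{lemma}\label{lem:good}
Let $n\ge2$, and let $A$ be a dissection with $n$ arcs.
\begin{enumerate}
\item[(i)] For each $q\in\Q$ there is at most one $t\in[0,\pi)$ with $R_tq\notin U$.
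\item[(ii)] If $n\ge3$, then $G\cap C_A$ is path-connected, and every $\alpha\in A$ leads at some point of it.
\item[(iii)] If $A=\{\alpha,\beta\}$, then $q\in C_A$ is good if and only if either $\alpha$ leads and $k_A(\alpha,\beta)\le1$, or $\beta$ leads and $k_A(\beta,\alpha)\le1$.
\end{enumerate}
In particular, every chamber contains a good point.
\end{lemma}

For $g\in G\cap C_A$, choose a path $c$ in $C_A$ from $q_A$ to $g$, and put
\[
d(g)=c\cdot h_g\cdot(\tau c)^{-1}.
\]
This is a path in $U$ from $q_A$ to $q_{\tau A}$. Its homotopy class in $U$ depends only on the path component of $g$ in $G\cap C_A$. The third lemma computes it when there are two arcs.

\begin{lemma}\label{lem:two}
Let $A=\{\alpha,\beta\}$.
\begin{enumerate}
\item[(i)] In the first three cases of~\eqref{eq:relations}, the two sides of the relation are homotopic in $U$ to $d(g)$ and $d(g')$, where $g,g'\in C_A$ are any points at which $\alpha$ and $\beta$ lead, respectively.
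\item[(ii)] In the last two cases, let $e=(A,\alpha)$. The two sides are homotopic in $U$ to $e\cdot d(g')$ and $d(g)\cdot\tau e$, where $g\in C_A$ and $g'\in C_{\mu_\alpha A}$ are any good points.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The relations hold.} For any path $\gamma$ from $p$ to $q$, the flow gives a homotopy in $\Q$
\begin{equation}\label{eq:natural}
\gamma\cdot h_q\simeq h_p\cdot\tau\gamma.
\end{equation}
Hence $d(g)\simeq h_{q_A}$ in $\Q$ for every good $g\in C_A$. If $n=2$, Lemma~\ref{lem:two} and~\eqref{eq:natural} show that the two sides of each relation have the same end and are homotopic in $\Q$.

For larger $n$, apply Lemma~\ref{lem:cut} with $\sigma=A\setminus\{\alpha,\beta\}$. Cutting along $\sigma$ affects neither the flips of $\alpha,\beta$ nor the numbers $k_A$. So the relation closes up and holds in $U_\sigma$. We extend $E\to\Q$ to $X$ by mapping the corresponding $2$-cell into $U_\sigma$.

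\medskip
\emph{The base cases.} We use induction on $n$, for all $S$ at once. If $n=0$, then $\Q$ is the discrete set of points $q_A$. If $n=1$, then by (F3) every orbit passes alternately through chambers and walls, with $|z|$ constant. Scaling retracts $\Q$ onto the set $|z|=1$, which is a copy of $E$.

\medskip
\emph{The set $U$.} Now let $n\ge2$. Let $X_\alpha$ be the subcomplex formed by the dissections containing $\alpha$, together with the edges and $2$-cells based at them that do not flip $\alpha$. If $\sigma$ is a non-empty set of at most $n$ non-crossing arcs, then
\[
\bigcap_{\alpha\in\sigma}X_\alpha\cong X_{n-|\sigma|}(S_\sigma).
\]
By induction and Lemma~\ref{lem:cut}, its map to $U_\sigma$ is a $\pi_1$-equivalence. For any other non-empty finite $\sigma$ both spaces are empty, since $U_\sigma$ is open and the chambers are dense. By (vK),
\begin{equation}\label{eq:U}
X^\circ:=\bigcup_\alpha X_\alpha\longrightarrow U\quad\text{is a $\pi_1$-equivalence.}
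\end{equation}
An edge involves one arc and a $2$-cell involves two. So $X^\circ=E$ if $n=2$, and $X^\circ=X$ if $n\ge3$.

Every orbit meets $U$, and Lemma~\ref{lem:good} allows us to apply Theorem~\ref{thm:half}(a). Together with~\eqref{eq:U}, this shows that $X\to\Q$ is bijective on components and surjective on fundamental groups.

\medskip
\emph{Injectivity.} Let $L_0\to X$ be the universal covering on each component. By~\eqref{eq:U}, its restriction to $X^\circ$ is the pull-back of a covering $L$ of $U$. For paths in $U$ with the same ends, write $\gamma\sim\gamma'$ if they give the same transport in $L$. The two sides of each relation are equivalent in this sense, because $L_0$ is defined over the $2$-cells. We make two claims.

First, $d(g)\sim d(g')$ for all good $g,g'\in C_A$. If $n\ge3$, this holds because $G\cap C_A$ is path-connected. If $n=2$, the set where a given arc leads is path-connected. Both arcs can lead at good points only in the first three cases of~\eqref{eq:relations}, and then Lemma~\ref{lem:two}(i) applies. We may thus write $d_A$ for any of these paths.

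Second, for every edge $e=(A,\alpha)$ with end $A'$,
\begin{equation}\label{eq:commute}
e\cdot d_{A'}\sim d_A\cdot\tau e.
\end{equation}
Suppose $\alpha$ leads at some good $g\in C_A$. Let $g'=R_sg\in C_{A'}$ be a point of its orbit just beyond the wall. Use $g$ and $g'$ to represent $d_A$ and $d_{A'}$, and use the orbit between them to represent $e$. Apart from the same initial and final paths inside chambers, both sides of~\eqref{eq:commute} are then the orbit segment from $g$ to $R_{s+\pi}g$. If there is no such $g$, then by Lemma~\ref{lem:good} we have $A=\{\alpha,\beta\}$ and $k_A(\alpha,\beta)=2$. In that case~\eqref{eq:commute} follows from Lemma~\ref{lem:two}(ii).

For $q\in U$, choose a path $\gamma$ in $U$ from some $q_A$ to $q$. Define $\delta_q\colon L_q\to L_{\tau q}$ as transport along $\gamma^{-1}\cdot d_A\cdot\tau\gamma$. By~\eqref{eq:U}, any path in $U$ between two of the points $q_A$ is homotopic in $U$ to a walk along edges and their inverses. So by~\eqref{eq:commute}, $\delta_q$ is independent of the choices, and we obtain an isomorphism $\delta\colon L\to\tau^*L$.

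If $q$ is good, choose a point $g$ of its orbit that lies in a chamber $C_A$. Take $d_A=d(g)$, and let $\gamma$ run inside $C_A$ to $g$ and then along the orbit to $q$. Then $\gamma^{-1}\cdot d_A\cdot\tau\gamma\simeq h_q$ in $U$. Hence Theorem~\ref{thm:half}(b) applies, and $L$ extends to $\Q$. A closed walk in $E$ that is contractible in $\Q$ therefore has trivial monodromy in $L_0$, so it is contractible in $X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
An element of $\Gamma$ that preserves a dissection fixes every polygon adjacent to the boundary, side by side. It then fixes every polygon in this way, so it is trivial. Likewise, an automorphism of a differential that fixes all asymptotic directions is trivial. Thus $\Gamma$ acts freely and properly on $X$ and on $\Q$. The map $X\to\Q$ can be chosen equivariantly, and it descends to a $\pi_1$-equivalence of the quotients. There are finitely many gluing patterns of polygons with $n$ arcs that give $S$, so $X/\Gamma$ is finite.

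An octagon requires the consecutive letters $\alpha\beta\alpha\beta$ in the word at some marked point. Then $\alpha$ and $\beta$ are loops with intersection number one, which is impossible in genus zero.

Finally, let $S$ be a torus with one boundary circle and one marked point. Then $\Q_2(S)/\Gamma=\Q(3,-3)$. Every dissection with two arcs has the word $\alpha\beta\alpha\beta$ after naming its arcs suitably, and this determines it up to $\Gamma$. So $X_2(S)/\Gamma$ has one vertex, two loops $a=(A,\alpha)$ and $b=(A,\beta)$, and one $2$-cell, an octagon. By Lemma~\ref{lem:good}(iii), a good orbit crosses only walls of type $b$. By Lemma~\ref{lem:two}(ii) and its proof, the octagon reads $ab^3=b^3a$. This relation does not hold in the free group on $a$ and $b$.
\end{proof}

\section{Proof of the Half-Turn Theorem}\label{sec:half}

The idea is that two copies of $U$, a quarter-turn apart, already cover $M$. Write $\rho=R_{\pi/2}$ and $U'=\rho^{-1}U$. By hypothesis $M=U\cup U'$. Let $r_q$ be the orbit segment from $q$ to $\rho q$, so that $h_q=r_q\cdot r_{\rho q}$. Consider the open sets
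\[
V_1=\{q: r_q\subseteq U\},\qquad V_2=\{q:r_{\rho q}\subseteq U\}.
\]
Both lie in $U\cap U'$, since $\tau U=U$. If $q\in U\cap U'$, then $q$, $\rho q$ and $\tau q$ all lie in $U$, so at most one of $r_q$ and $r_{\rho q}$ leaves $U$. Hence
\[
V_1\cup V_2=U\cap U',\qquad V_1\cap V_2=G.
\]

\begin{proof}[Proof of Theorem~\ref{thm:half}]
(a) A path with ends in $U$ is a composition of paths in $U$ and paths in $U'$ with ends in $U\cap U'$. If $\gamma$ is a piece of the second kind, from $p$ to $q$, then
\[
\gamma\simeq r_p\cdot\rho\gamma\cdot r_q^{-1},
\]
and $\rho\gamma$ lies in $U$. It remains to treat $r_q$ for $q\in U\cap U'$.

If $q\in V_1$, there is nothing to do. If $q\in V_2$, choose a path $c$ in $U$ from $q$ to a point $g\in G$. Then
\[
r_q\simeq h_q\cdot r_{\rho q}^{-1}\simeq c\cdot h_g\cdot(\tau c)^{-1}\cdot r_{\rho q}^{-1},
\]
and the last path lies in $U$.

(b) We glue the covering $L$ of $U$ to the covering $\rho^*L$ of $U'$. This requires bijections $L_q\to L_{\rho q}$ that depend continuously on $q\in U\cap U'$. On $V_1$, use transport along $r_q$. On $V_2$, use $\delta_q$ followed by transport along $r_{\rho q}^{-1}$. Both rules are continuous, and they agree on $V_1\cap V_2=G$ by the hypothesis on $\delta$.
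\end{proof}

\section{Proofs of Properties of Strips}\label{sec:strips}

\subsection{Cutting Along a Strip}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
We begin with one arc $\alpha$. For $q\in U_\alpha$, cut the flat surface along the middle leaf of the strip $\alpha$, and attach a Euclidean half-plane to each of the two new boundary lines. Each end of the result is a cyclic arrangement of half-planes and half-strips, so it is a pole of order at least three. The zeros and the other strips are unchanged.

The framing of $q$ has a representative that takes $\alpha$ to the middle leaf, and this representative is unique up to isotopy relative to $\alpha$. So it induces a framing by $S_\alpha$, and we obtain a map
\[
\kappa\colon U_\alpha\to\Q_{n-1}(S_\alpha).
\]

Conversely, let $q'\in\Q_{n-1}(S_\alpha)$. The two copies of $\alpha$ are boundary segments of $S_\alpha$, so they single out two half-planes of $q'$. Truncate both at a height $h/2>0$, and glue the two resulting lines compatibly with the orientation. There is a real parameter $c$ in the choice of the gluing isometry. This produces each point of $\kappa^{-1}(q')$ exactly once.

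We check that these operations are continuous. Choose a non-horizontal direction $\theta$ without saddle connections. By (F2), applied after a rotation, the nearby differentials are obtained by slightly changing the periods of the strips in direction $\theta$. A horizontal leaf along which we cut crosses these strips finitely many times, and its two tails lie in half-planes for direction $\theta$. So the leaf persists nearby. In particular, $U_\alpha$ is open.

The distance from such a leaf to either boundary of its horizontal strip or half-plane is the distance to the nearest zero on that side, which varies continuously. Both operations are therefore given locally by cutting and regluing finitely many Euclidean polygons, possibly unbounded, whose vertices vary continuously. It follows that $(q',h,c)$ are local product coordinates on $U_\alpha$. Thus $\kappa$ is a fibre bundle with fibre $\R_{>0}\times\R$, and hence a homotopy equivalence.

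For any arc $\beta$ of $S_\alpha$ we have $\kappa^{-1}(U_\beta)=U_\alpha\cap U_\beta$. So we may restrict the bundle and repeat the construction for the other arcs of $\sigma$. On the relevant chambers and walls, the resulting map just forgets the coordinates indexed by $\sigma$. This gives the assertions about vertices and edges.
\end{proof}

\subsection{Directions Without Strips}\label{sec:cone}

Fix $q\in C_A$. We lay out its flat surface in the plane, one marked point at a time. If the word at $m$ is $\alpha_1\cdots\alpha_r$, put
\[
p_0=0,\qquad p_j=z_{\alpha_1}+\dots+z_{\alpha_j}\quad(1\le j\le r).
\]
The broken line $p_0p_1\cdots p_r$ rises strictly. Each strip $\alpha$ is divided into two halves by $s_\alpha$. The halves that run towards $m$ fit together into the region $F_m$ of points on or to the right of the broken line, with imaginary part between $0$ and $\im p_r$. If $r=0$, then $F_m$ is a horizontal ray.

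The rest of the surface consists of the horizontal half-planes. Each is bounded by the top ray of some $F_m$ and the bottom ray of the region $F_{m'}$ at an adjacent marked point. Here the chart of $F_{m'}$ is turned through $\pi$, and possibly $m'=m$. Consequently the open set
\[
\widehat F_m=\{\im w<0\}\cup\{\im w>\im p_r\}\cup\bigl(F_m\setminus p_0p_1\cdots p_r\bigr)
\]
maps by a local isometry to the surface and avoids the zeros.

A \emph{hull edge} is an edge of the right-hand boundary of the convex hull of $p_0,\dots,p_r$, for some $m$ with $r\ge1$. It is a saddle connection or a chain of parallel ones. The open half-plane to the right of its supporting line lies in $\widehat F_m$.

\begin{lemma}\label{lem:hull}
Let $n\ge1$ and $q\in C_A$. There is no strip in direction $\theta$ if and only if all hull edges have direction $\theta$.
\end{lemma}

\begin{proof}
Suppose a hull edge is transverse to $\theta$. All but countably many of the leaves in direction $\theta$ that cross it avoid the zeros. Such a leaf escapes to a pole through the half-plane on the right of the edge. By (F1) it lies in a strip or a half-plane for direction $\theta$. A saddle connection cannot meet an open zero-free half-plane, since it would continue forever in at least one direction. So the leaf lies in a strip.

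Conversely, suppose all hull edges have direction $\theta$, which is then not horizontal. For each $m$, let $P_m\subseteq\widehat F_m$ be the open half-plane to the right of the line through $p_0$ in direction $\theta$. This line also passes through $p_r$. The set $P_m$ is zero-free, is foliated by leaves in direction $\theta$, and has infinite height. So it is disjoint from all strips in that direction.

The horizontal half-plane between $F_m$ and $F_{m'}$ is divided by a ray in direction $\theta$ into a part of $P_m$ and a part of $P_{m'}$. Moreover $F_m\setminus P_m$ is bounded. So the sets $P_m$ cover all but a finite area of the surface, and there is no room for a strip.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:good}]
Every orbit meets a chamber, and a point of a chamber has at least one hull edge. So Lemma~\ref{lem:hull} gives~(i).

For the other parts, write $z=x+iy$ with $x,y\in\R^A$, and put
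\[
\lambda=\frac{\sum_\alpha x_\alpha}{\sum_\alpha y_\alpha},\qquad u=x-\lambda y,\qquad V=\Bigl\{v\in\R^A:\sum_\alpha v_\alpha=0\Bigr\}.
\]
The coordinates $(y,\lambda,u)$ identify $C_A$ with $\R_{>0}^A\times\R\times V$.

By Lemma~\ref{lem:hull}, $q$ fails to be good exactly when all hull edges are parallel. Directed upwards, the hull edges sum to $2\sum_\alpha z_\alpha$, so their common direction can only be that of $\lambda+i$. The horizontal displacement of $p_j$ from the line $\R(\lambda+i)$ is $u_{\alpha_1}+\dots+u_{\alpha_j}$. Hence $q$ fails to be good exactly when $u$ lies in the closed convex cone $K\subseteq V$ defined by
\begin{equation}\label{eq:cone}
u_{\alpha_1}+\dots+u_{\alpha_j}\le0\quad(1\le j<r),\qquad u_{\alpha_1}+\dots+u_{\alpha_r}=0,
\end{equation}
for the words at all marked points. This cone is pointed: if $u$ and $-u$ both lie in $K$, then all the partial sums vanish, and so $u=0$.

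(ii) Here $\dim V\ge2$. We show that $V\setminus K$ is path-connected, which is clear if $K=\{0\}$. Otherwise choose $v\in K\setminus\{0\}$ and a linear functional $\ell$ that is positive on $K\setminus\{0\}$. If $u\notin K$, then $u-sv\notin K$ for all $s\ge0$, and for large $s$ this point lies in the half-space $\{\ell<0\}$. That half-space is convex and disjoint from $K$, which proves connectivity.

Next, fix $\alpha\in A$. The closure of the half-space $\{u\in V:u_\alpha<0\}$ contains a line, so this half-space is not contained in $K$. Choose $u\notin K$ with $u_\alpha<0$. Take $\lambda=0$, take $y_\alpha$ very small, and let all other $y_\beta$ equal $1$. Since $\cot\arg z_\beta=u_\beta/y_\beta$, this is a good point at which $\alpha$ leads.

(iii) Here $u=(u_\alpha,u_\beta)=(-s,s)$, and $\alpha$ leads exactly when $s>0$. The origin lies in $K$. The words alternate between $\alpha$ and $\beta$, so for $s>0$ condition~\eqref{eq:cone} says that every word is a power of $\alpha\beta$. This is equivalent to $k_A(\alpha,\beta)=2$. The case $s<0$ is symmetric.
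\end{proof}

\subsection{Dissections with Two Arcs}

With two arcs, we can follow a good differential through a half-turn by counting its saddle connections.

\begin{lemma}\label{lem:alternate}
Let $A=\{\alpha,\beta\}$ with $k=k_A(\alpha,\beta)\le1$, and let $\alpha$ lead at $g\in C_A$. Then $d(g)$ is homotopic in $U$ to the alternating walk $\alpha\beta\cdots$ of length $2+k$. The next letter of the alternation is the edge $\tau(A,\alpha)$.
\end{lemma}

\begin{proof}
We have $\arg z_\beta<\arg(z_\alpha+z_\beta)<\arg z_\alpha$. Since the words alternate, the hull edges are obtained from the broken lines by replacing each consecutive pair $\alpha\beta$ by a segment with period $z_\alpha+z_\beta$. Each replacement cuts off a triangle. Let $T$ be the union of $s_\alpha$, $s_\beta$ and these $k$ triangles.

Every point outside $T$ lies in an open zero-free half-plane. Indeed, it lies in a horizontal half-plane, or to the right of a hull edge, or on a ray $F_m$ with empty word, in which case we take the half-plane $\{\operatorname{Re}w>0\}\subseteq\widehat F_m$. So every saddle connection is contained in $T$.

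If $k=1$, the three sides of the triangle have distinct directions, so no two of them are identified. A segment through the interior of the triangle must cross a side when prolonged, and there it leaves $T$. Thus for either value of $k$ there are exactly $2+k$ saddle connections, and their directions are distinct.

The orbit of $g$ first crosses $W_{A,\alpha}$. By (F3), the other arc leads after each crossing, so the flips alternate. A crossing happens exactly when a saddle connection becomes horizontal, which occurs $2+k$ times in a half-turn. The following crossing is the image of the first under $\tau$. All the chambers and walls lie in $U$, so $d(g)$ is homotopic in $U$ to the resulting walk.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:two}]
(i) Apply Lemma~\ref{lem:alternate} to $g$ and to $g'$. It gives the alternating walks of lengths $2+k_A(\alpha,\beta)$ and $2+k_A(\beta,\alpha)$ that start with $\alpha$ and $\beta$, respectively. These are the first three rows of~\eqref{eq:relations}.

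(ii) Now $k_A(\alpha,\beta)=2$. Put $A'=\mu_\alpha A$ and $j=k_A(\beta,\alpha)$. By Lemma~\ref{lem:good}(iii), a point of $C_A$ at which $\alpha$ leads is not good. Its orbit enters $C_{A'}$ with $\beta$ leading, and is still not good there. So the same lemma gives $k_{A'}(\beta,\alpha)=2$.

The words of $A$ are therefore powers of $\alpha\beta$, and those of $A'$ are powers of $\beta\alpha$. In either dissection the opposite pair occurs once if both ends of $\beta$ are at the same marked point, and does not occur otherwise. Since $\beta$ has not moved, $k_{A'}(\alpha,\beta)=j$.

At the good points $g$ and $g'$, the leading arcs are $\beta$ and $\alpha$, respectively. By Lemma~\ref{lem:alternate}, $d(g)$ and $d(g')$ are the alternating walks of length $2+j$ that start with these letters. Of the two edges leaving $\tau A$, the one that continues the alternation of $d(g)$ is $\tau(A,\beta)$. So $\tau e$ is the one that repeats its last letter. Hence the pair $\bigl(e\cdot d(g'),\ d(g)\cdot\tau e\bigr)$ is
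\[
(\alpha\cdot\alpha\beta,\ \beta\alpha\cdot\alpha)\ \text{ if }j=0,\qquad
(\alpha\cdot\alpha\beta\alpha,\ \beta\alpha\beta\cdot\beta)\ \text{ if }j=1.
\]
These are the last two rows of~\eqref{eq:relations}.
\end{proof}

\section{Conclusions}

We have presented the fundamental groupoid of every stratum of meromorphic quadratic differentials whose poles all have order at least three, using flips and five relations on pairs of arcs. The following questions are not answered by our argument.

\begin{enumerate}
\item What happens when double poles are allowed together with zeros of higher order? The word at a double pole is cyclic, and the analogue of the cone~\eqref{eq:cone} may then contain a line. Is there still a bound on the number of arcs needed in a relation?

\item Can $X_n(S)$ be completed to a cell complex homotopy equivalent to $\Q_n(S)$ in which each $j$-cell involves at most $j$ arcs? The cutting argument applies in all dimensions, but the Half-Turn Theorem concerns only covering spaces.

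\item Do strata of holomorphic differentials have presentations with relations of bounded length in equally natural generators? Such differentials have no strips, so our induction cannot start.
\end{enumerate}

\end{document}
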